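\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\medskip\centerline{\bf Proof:}\medskip}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{The spectrum of higher-order reductions of the Mikhalev system,\\ and reductions outside the universal hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov, Novikov and Roustemoglou showed that a nontrivial higher-order reduction $w=f(u)+\epsilon w_1+\epsilon^2w_2+\dots$ of the Mikhalev system
$$u_t=w_x,\qquad u_y=w_t-uw_x+wu_x$$
requires $f=\lambda u^2$ up to symmetries, and asked for a formula for the eigenvalues $\lambda$ allowed at the first nontrivial order. We prove that these are exactly $1$, $\frac32$, all rational numbers in $[-\frac12,0)$, and the two sequences $-\frac12-\frac2k$ and $-\frac12-\frac3{2k}$, $k\ge1$.

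For every rational $\lambda\in[-\frac12,0)$ we construct reductions to all orders in $\epsilon$. When $\lambda>-\frac12$, most of them are not reductions of the universal hierarchy. They involve at least $e^{c\sqrt N}$ arbitrary functions at the order $\epsilon^N$, while those inheriting the whole hierarchy involve at most one. For each $K\ge2$ there are reductions inheriting exactly $K$ flows.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Mikhalev system \cite{Mik},
\begin{equation}\label{mik}
u_t=w_x,\qquad u_y=w_t-uw_x+wu_x,
\end{equation}
and constraints of the form
\begin{equation}\label{red}
w=f(u)+\epsilon w_1+\epsilon^2w_2+\dots .
\end{equation}
Here $w_N$ is a polynomial of differential degree $N$ in the variables $u_j=\partial_x^ju$, $j\ge1$, with coefficients smooth in $u$. Substituting (\ref{red}) into (\ref{mik}) gives two evolution equations for $u$. The formal series (\ref{red}) is a {\it reduction} if they commute, and it is {\it nontrivial} if some $w_N\neq0$. All considerations are local in $u$.

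The reductions $w=u^2+\epsilon u_1$ and $w=\frac32u^2+\epsilon^2u_2$ give the Burgers and KdV hierarchies, see \cite{MAS1,MAS2,Pav}. The general problem was posed by Ferapontov, Novikov and Roustemoglou \cite{FNR}. They proved that for a nontrivial reduction $f$ is quadratic, so that $f=\lambda u^2$ after a symmetry of (\ref{mik}). The first nonzero $w_N$ must then solve a linear equation $Lw_N=0$, recalled in Section \ref{sec:eig}. We call $\lambda\ne0$ an {\it eigenvalue} if this equation has a nonzero polynomial solution of some degree $N\geq1$. The values $1$, $\frac32$ and several series of negative rational eigenvalues were found in \cite{FNR}, with the help of computations for $N\le12$. Two problems were left open there: to find all eigenvalues, and to construct the reductions to all orders and describe their functional freedom. Our first result solves the first problem (see Section \ref{sec:T1} for the proof).

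\begin{theorem}\label{T1}
The eigenvalues are exactly the numbers
\begin{equation}\label{spec}
\lambda=\frac{m}{2(m-n)},\qquad m,n\in\mathbb Z,\quad m\ge2,\quad n\ge\max(1,2m-4),\quad n\ne m.
\end{equation}
Explicitly, the spectrum is
$$
\Big\{1,\frac32\Big\}\ \cup\ \Big(\mathbb Q\cap\Big[-\frac12,0\Big)\Big)\ \cup\ \Big\{-\frac12-\frac2k,\ -\frac12-\frac3{2k}\ :\ k=1,2,\dots\Big\}.
$$
For all other $\lambda$, including $\lambda=0$, there is no nontrivial reduction.
\end{theorem}

The eigenfunctions are best written in the hodograph variables $x_j=d^jx/du^j$:
$$x_1=\frac1{u_1},\qquad x_2=-\frac{u_2}{u_1^3},\qquad x_3=\frac{3u_2^2-u_1u_3}{u_1^5},\quad\dots$$
Put $\partial_j=\partial/\partial x_j$ and $D=u_1^{-1}\partial_x=\partial_u+\sum x_{j+1}\partial_j$. Let $\alpha=2\lambda/(2\lambda-1)$, and suppose that $\alpha=m/n$ with integers $m\ge2$, $n\ge1$, not necessarily coprime. For a polynomial $A$ in $x_3,x_4,\dots$ with coefficients depending on $u$, define
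\begin{equation}\label{W}
J=\sum_{j\ge0}\frac{x_{j+1}\zeta^j}{(\alpha+1)_j},\qquad \hat A=e^{\zeta D}A,\qquad W_m[A]=[\zeta^{m-2}]\,\hat A\,J^{-n}.
\end{equation}
Here $(z)_j=z(z+1)\cdots(z+j-1)$, and $[\zeta^k]$ denotes the coefficient of $\zeta^k$. Every eigenfunction is a sum of such expressions (Proposition \ref{P1}).

\medskip
\noindent{\bf Example 1.} For $A=\phi(u)$ one recovers two of the series of \cite{FNR}:
$$W_2[\phi]=\phi u_1^n,\qquad W_3[\phi]=\tfrac{n^2}{n+3}\,\phi u_2u_1^{n-2}+\phi'u_1^n.$$

System (\ref{mik}) is formed by the first two flows, $t_1=t$ and $t_2=y$, of the universal hierarchy of Mart\'inez Alonso and Shabat \cite{MAS1,MAS2}:
\begin{equation}\label{hier}
G_{t_k}=B_kG_x-B_{k,x}G,\qquad G=1+\frac{g_1}\mu+\frac{g_2}{\mu^2}+\dots,\qquad B_k=(\mu^kG)_+,
\end{equation}
where $g_1=u$, $g_2=w$ and $(\cdot)_+$ is the polynomial part. On a reduction, the $g_j$ are found successively from the equation with $k=1$; we normalise them to be proportional to $u^j$ at $\epsilon=0$. We say that a reduction {\it inherits the $k$-th flow} if $u_{t_k}=g_{k+1,x}$ commutes with $u_t=w_x$. The differential reductions of \cite{MAS1,MAS2} inherit all flows, but the definition of a reduction of (\ref{mik}) does not require this.

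Let $\lambda<0$ be rational. By {\it data} we mean a family $A_{m,N}$, indexed by $N\ge1$ and by those $m\ge2$ for which $n=m/\alpha$ is an integer. Each $A_{m,N}$ is a homogeneous polynomial of degree $n-N$ in $x_3,x_4,\dots$ with coefficients depending on $u$, and for each $N$ only finitely many are nonzero.

\begin{theorem}\label{T2}
Let $\lambda<0$ be rational.

\noindent(a) Reductions in which negative powers of $u_1$ are allowed are in bijection with data. The bijection has the form $w_N=\sum_mW_m[A_{m,N}]+(\text{terms determined by the data of lower order})$.

\noindent(b) No negative powers of $u_1$ occur, at any order, if all monomials $x_{j_1}\cdots x_{j_d}$ of all $A_{m,N}$ satisfy
\begin{equation}\label{bound}
(2j_1-1)+\dots+(2j_d-1)\le n-2m .
\end{equation}

\noindent(c) A reduction inherits the $k$-th flow if and only if $\sum_{j\ge3}(u^k)^{(j)}\partial_jA_{m,N}=0$ for all $m,N$.
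\end{theorem}

This has the following consequence for reductions in the original, polynomial sense.

\begin{theorem}\label{T3}
For every rational $\lambda\in[-\frac12,0)$ there exist nontrivial reductions (\ref{red}). Those inheriting all flows involve at most one new arbitrary function of $u$ at each order. If $\lambda>-\frac12$, then:

\noindent(a) there is a family of reductions with at least $e^{c\sqrt N}$ new arbitrary functions at the order $\epsilon^N$ for all large $N$, where $c=c(\lambda)>0$;

\noindent(b) for each $K\ge2$ there is a reduction which inherits the $k$-th flow if and only if $k\le K$.
\end{theorem}

\noindent{\bf Example 2.} Take $m=2$, $n=9$ and $A_{2,8}=-\phi(u)x_3$. The expansion
$$w=-\tfrac17u^2+\epsilon^8\phi(u)\,(u_3u_1^5-3u_2^2u_1^4)+\dots,$$
whose displayed part appears in \cite{FNR}, continues to all orders. For $\phi\neq0$, no continuation inherits the third flow.

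\medskip
Section \ref{sec:eig} solves the linear equation. Section \ref{sec:T1} decides when it has polynomial solutions; the main difficulty is to exclude accidental cancellations for $\lambda<-\frac12$. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{sec:all} by a formal version of the Riemann--Hilbert dressing of Manakov and Santini \cite{MS}. The use of transformations rational in $u_1$ comes from the theory of quasi-triviality \cite{DLZ,LZ}. We do not decide whether the two sequences below $-\frac12$ give reductions to all orders.

\section{Eigenfunctions}\label{sec:eig}

Let $\mathcal A$ be the ring of differential polynomials. Then $\mathcal B=\mathcal A[u_1^{-1}]$ consists of the polynomials in $x_1^{\pm1},x_2,x_3,\dots$, and each $x_j$ has differential degree $-1$. Along a flow $u_\tau=\phi(u)u_x$ one has $x_\tau=-\phi(u)$ at fixed $u$. Therefore
\begin{equation}\label{Tphi}
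T_\phi:=\partial_\tau-\phi(u)\partial_x=-\sum_{j\ge1}\phi^{(j)}(u)\,\partial_j .
\end{equation}
The left-hand side preserves $\mathcal A$. Taking $\phi=u,u^2,\dots$ in turn shows that every $\partial_j$ preserves $\mathcal A$.

The operator obtained in \cite[Sect.~2]{FNR} by linearising the compatibility condition is
$$
L=T_{f'}^2+S\partial_x+(1-f'')u_1T_{f'},\qquad S=(2f'-u)T_{f'}-T_{f'^2-uf'+f}.
$$
More generally, if two reductions agree below the order $\epsilon^N$, the difference of their coefficients $w_N$ lies in $\ker L$. For $f=\lambda u^2$ we have $T_{f'}=-2\lambda\partial_1$ and $S=2\lambda(4\lambda-1)\partial_2$. Let $\lambda\neq0$ and put $a=1-\frac1{2\lambda}=1/\alpha$. Since $\partial_2D=D\partial_2+\partial_1$, the equation $Lw=0$ becomes
\begin{equation}\label{lin}
x_1\partial_1^2w+(1+2a)\partial_1w+(1+a)D\partial_2w=0 .
\end{equation}

\begin{proposition}\label{P1}
Equation (\ref{lin}) has nonzero solutions in $\mathcal B$ of degree $N\geq 1$ only if $a$ is a positive rational number. In that case these solutions are the finite sums $\sum_mW_m[A_m]$, where $n=ma$ is an integer and $A_m$ is homogeneous of degree $n-N$. The $A_m$ are unique.
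\end{proposition}

\pf
Let $E=\zeta^{-m}\hat AJ^{-n}=\sum q_k\zeta^{-k}$, so that $q_2=W_m[A]$. The series $\hat A$ does not contain $x_1,x_2$, and
\begin{equation}\label{DJ}
(D-\partial_\zeta)\hat A=0,\qquad \zeta(D-\partial_\zeta)J=\alpha(J-x_1).
\end{equation}
Using $m=n\alpha$ we get $\zeta(D-\partial_\zeta)E=-\alpha x_1\partial_1E$ and $(\alpha+1)\partial_2E=\zeta\partial_1E$. In terms of coefficients,
\begin{equation}\label{q}
Dq_{k+1}+kq_k+\alpha x_1\partial_1q_k=0,\qquad \partial_1q_{k+1}=(\alpha+1)\partial_2q_k .
\end{equation}
Apply $\partial_1$, which commutes with $D$, to the first relation with $k=2$ and use the second. This gives (\ref{lin}) for $q_2$.

Conversely, let $w\neq0$ be a solution of degree $N$, and let $k$ be its degree in $x_2$. Consider a term $A\,x_2^kx_1^{-s}$ of $w$, where $A\ne0$ is free of $x_1,x_2$. Then $A$ has degree $s-k-N\geq0$, so $s\ge1$. The coefficient of $x_2^kx_1^{-s-1}$ in (\ref{lin}) is $s\,(s-k-a(k+2))A$. Put $m=k+2$. It follows that $n=ma=s-k$ is an integer and $n\ge N$. The top term of $W_m[A]$ in $x_2$ is
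$$\binom{-n}{k}(\alpha+1)^{-k}A\,x_2^kx_1^{-n-k}.$$
Subtracting a constant multiple of $W_m[A]$ therefore lowers the degree of $w$ in $x_2$. Induction gives the representation, and the top terms give its uniqueness. \hfill$\square$

\begin{proposition}\label{P2}
A number $\lambda\ne0$ is an eigenvalue if and only if $\alpha=m/n$ for some integers $m\geq 2$, $n\geq 1$ such that
\begin{equation}\label{crit}
[\zeta^k]\,J^{-n}\in\mathcal A\qquad\text{for all }k\le m-2 .
\end{equation}
\end{proposition}

\pf
If (\ref{crit}) holds, then $W_m[1]$ is a polynomial eigenfunction.

Conversely, suppose that $0\ne\sum W_m[A_m]\in\mathcal A$, and write $E=\sum_m\zeta^{-m}\hat A_mJ^{-ma}=\sum q_k\zeta^{-k}$. Call a Laurent series {\it good} if its coefficients of $\zeta^{-k}$ lie in $\mathcal A$ for all $k\ge2$. By (\ref{q}),
$$\partial_xq_{k+1}=-ku_1q_k-\alpha\partial_1q_k.$$
The operator $\partial_x$ increases the order of any pole at $u_1=0$, so $q_k\in\mathcal A$ implies $q_{k+1}\in\mathcal A$. Hence $E$ is good.

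The operators
$$\nabla_j=\partial_j-\frac{\zeta^{j-1}}{(\alpha+1)_{j-1}}\,\partial_1,\qquad j\ge3,$$
preserve good series, annihilate $J$, and act on $\hat A_m$ as $\partial_j$. Let $m$ be the largest index with $A_m\ne0$, and let $d=\deg A_m$. The other $A_{m'}$ have smaller degree. A suitable product of $d$ operators $\nabla_j$ thus takes $E$ to $\zeta^{-m}\phi(u,\zeta)J^{-n}$, where $\phi$ is a power series in $\zeta$ and $\phi(u,0)\not\equiv0$. Divide by $\phi$ on an interval where $\phi(u,0)\ne0$. Then $\zeta^{-m}J^{-n}$ is good, which is (\ref{crit}). \hfill$\square$

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

\subsection{Reduction to a non-vanishing statement}

{\bf The value $\lambda=0$.} Let $w_N$ be the first nonzero coefficient, and let $u_s$ be the highest derivative in it. The two flows start with $\epsilon^NK_1$ and $\epsilon^NK_2$, where $K_1=\partial_xw_N$ and $K_2=w_Nu_1-uK_1$. In their commutator $K_2'[K_1]-K_1'[K_2]$ (primes denote linearisations), the coefficient of $u_{2s+1}$ is $(s+1)u_1(\partial w_N/\partial u_s)^2\neq0$. So there is no nontrivial reduction.

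\medskip\noindent
{\bf Sufficiency.} Since $u_1x_{j+1}\in u_1^{-2j}\mathcal A$, we have $[\zeta^k]J^{-n}\in u_1^{n-2k}\mathcal A$. Thus (\ref{crit}) holds if $n\ge2m-4$, and all numbers (\ref{spec}) are eigenvalues. The pairs with $n<m$ are $(2,1)$ and $(3,2)$, giving $\lambda=1,\frac32$. The pairs with $n\ge2m$ give all rationals in $[-\frac12,0)$. The others give $-\frac12-\frac r{2k}$ with $r=2m-n\in\{1,2,3,4\}$ and $k=n-m\geq1$. These are the two sequences in the theorem.

\medskip\noindent
{\bf Necessity.} Suppose that (\ref{crit}) holds with $r=2m-n\ge5$. Note that $n\ne m$, because $a\neq1$.

First let $n<m$, and put $k=m-2\geq1$. We use the expansion
$$u_1x_{j+1}=-u_{j+1}u_1^{-j-1}+\tbinom{j+2}2u_ju_2u_1^{-j-2}+\dots,\qquad j\geq 2,$$
where the second coefficient is halved for $j=2$. The monomial $u_{k+1}u_1^{n-k-1}$ occurs in $[\zeta^k]J^{-n}$, so $n=k+1$. Then $r\geq5$ forces $k\ge2$. The coefficient of $u_ku_2u_1^{-1}$ is a nonzero multiple of
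$$(n+1)(\alpha+k)-\tbinom{k+2}2(\alpha+1)=\frac{(k+2)(1-k)}{2(k+1)}\ne0,$$
which contradicts (\ref{crit}).

Now let $n>m$. If $r\le4\gcd(m,n)$, then dividing $m,n$ by their greatest common divisor shows that $\lambda$ is in the list (\ref{spec}). Otherwise, put $u_3=u_4=\dots=0$. Then $x_{j+1}=(-1)^j(2j-1)!!\,u_2^ju_1^{-2j-1}$, so
$$
[\zeta^k]J^{-n}=c_k(-2u_2)^ku_1^{n-2k},\qquad\text{where}\quad F(Z)=\sum_{j\geq0}\frac{(1/2)_j}{(\alpha+1)_j}Z^j,\quad F^{-n}=\sum_{k\geq0} c_kZ^k .
$$
The following lemma contradicts (\ref{crit}) and completes the proof of Theorem \ref{T1}.

\begin{lemma}\label{L1}
Let $m<n$, $\alpha=m/n$ and $r=2m-n\ge5\gcd(m,n)$. Then $c_k\ne0$ for some $k$ with $n/2<k\le m-2$.
\end{lemma}

We assume that all these $c_k$ vanish, and obtain a contradiction in each of three cases. Throughout, $\frac12<\alpha<1$ and $a=n/m\in(1,2)$.

\subsection{The case $4m\ge3n+3$}

Put $U=1-\sigma^2$ and
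$$
\xi(\sigma)=2\alpha\int_\sigma^1(1-t^2)^{\alpha-1}dt,\qquad \Pi=\xi(-1)=2\sqrt\pi\,\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+1/2)} .
$$
Near $\sigma=1$, Pfaff's transformation gives
$$\xi=U^\alpha\,{}_2F_1(\tfrac12,\alpha;\alpha+1;U)=U^\alpha\sigma^{-1}F(1-\sigma^{-2}).$$
Substituting $Z=1-\sigma^{-2}$ in Cauchy's formula yields
$$c_{m-j}=\pm2\operatorname{Res}_{\sigma=1}\xi^{-n}U^{j-1}\sigma^{r-2j-1}d\sigma .$$
Let $e=0$ for odd $r$ and $e=1$ for even $r$. Since $\sigma^2=1-U$, our assumption is equivalent to
\begin{equation}\label{I}
I_j:=\operatorname{Res}_{\sigma=1}\xi^{-n}U^{j-1}\sigma^ed\sigma=0,\qquad 2\le j\le\frac{r-1}2 .
\end{equation}

By the Schwarz--Christoffel formula, $\eta=\Pi-\xi$ maps the upper half-plane onto an unbounded triangle $\Delta$ with base $[0,\Pi]$ and both base angles equal to $\pi\alpha$. Since $n\alpha=m$, the function $\xi^{-n}$ is meromorphic off the cut $(-\infty,-1]$, and its only pole is $\sigma=1$. At infinity it is $O(\sigma^{-r})$, so the integrand of $I_j$ is $O(\sigma^{-3})$. Moving the contour to the cut, we obtain
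\begin{equation}\label{cut}
\int_{-\infty}^{-1}U^{j-1}\sigma^e\,\Imag\xi^{-n}\,d\sigma=0,\qquad 2\le j\le\frac{r-1}2 ,
\end{equation}
where $\xi=\Pi-\tau e^{i\pi\alpha}$ and $\tau$ runs over $(0,\infty)$.

Along this ray $-\arg\xi$ increases from $0$ to $\pi(n-m)/n$. Hence $\Imag\xi^{-n}$ changes sign exactly $n-m-1$ times. If $4m\ge3n+3$, then $j=2,\dots,n-m+1$ are all allowed in (\ref{cut}). A linear combination of the corresponding weights has the same sign as $\Imag\xi^{-n}$ everywhere on the cut. This contradicts (\ref{cut}).

\subsection{The case $4m\le3n+2$, $n\ge48$}

Here $a>1.31$. Take $j=3$ if $1.43\le a\le1.57$, which is allowed because then $r\geq 7$. Take $j=2$ otherwise. Put $b=ja$ and $\gamma=b-1+e>1$.

\medskip\noindent
{\bf Rotation of the contour.} As a function of $\eta$, the quantity $h=U^\alpha$ satisfies $h'=-\sigma$, so $h'^2=1-h^a$. Thus $h$ is a generalised sine. (Asymptotics of the Taylor coefficients of such functions are studied in \cite{Rad}; we need an explicit estimate uniform in $\alpha$.) Relation (\ref{cut}) reads
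$$\Imag\int_0^{\infty e^{i\pi\alpha}}h^{b-1}h'^{\,e}\,(\Pi-\eta)^{-n}d\eta=0 .$$

The lines containing the infinite sides of $\Delta$ meet at a point below the real axis. Consider the closed disc centred at this point whose boundary passes through $0$ and $\Pi$. Repeated reflection in the infinite sides continues $\sigma(\eta)$ holomorphically to the universal cover of the exterior of this disc. There $\sigma\ne\pm1$, and $|\sigma|\asymp|\eta|^{1/(2\alpha-1)}$ at infinity. The sector $\pi\alpha\le\arg\eta\le\pi$ meets the disc only at $0$. We may therefore rotate the contour to $\eta=\tau e^{i\pi}$.

On this ray write $h=e^{i\pi}P(\tau)$. Then
$$P(0)=0,\qquad P'(0)=1,\qquad P'^2=1-e^{i\pi a}P^a,\qquad P''=-\tfrac a2e^{i\pi a}P^{a-1}.$$
After an integration by parts when $e=1$, we obtain
\begin{equation}\label{mean}
\Imag\big(e^{i\pi b}\,\mathbb E\,(P/\tau)^\gamma\big)=0 .
\end{equation}
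Here $\mathbb E$ is the mean with respect to the probability density on $(0,\infty)$ proportional to $\tau^\gamma(\Pi+\tau)^{-n-e}$.

\medskip\noindent
{\bf A majorant.} Define $Y$ by $Y'=(1+Y^a)^{1/2}$, $Y(0)=0$, and let $\nu=Y/\tau$. By comparison, $|P|\le Y$, and hence $|P''|\le\frac a2Y^{a-1}=Y''$. Since $\tau^2(P/\tau)'=\int_0^\tau tP''dt$, it follows that $|(P/\tau)'|\le\nu'$. Integration gives $|(P/\tau)^\gamma-1|\le\nu^\gamma-1$. So (\ref{mean}) implies
\begin{equation}\label{sin}
|\sin\pi b|\le\mathbb E(\nu^\gamma-1).
\end{equation}

For $\tau\le1$, integrate the equation for $Y''$ twice and use that $\nu$ increases:
$$\nu-1\le\frac{\tau^a\nu^{a-1}}{2(a+1)}\le\frac{\tau^a\,(1+(a-1)(\nu-1))}{2(a+1)} .$$
Thus $\nu\le1+\tau^a/(a+3)$. By convexity,
$$\nu^\gamma-1\le(C-1)\tau^a\quad(\tau\le1),\qquad C=\Big(1+\frac1{a+3}\Big)^b .$$
The Beta integral and Jensen's inequality give
$$\mathbb E\,\tau^a\le(\mathbb E\,\tau^2)^{a/2}\le\omega^a,\qquad \omega=\frac{\Pi\,(b+3/2)}{n-b-2}.$$

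For $\tau\ge1$ we use $(Y/Y')'\ge1-\frac a2=\frac r{2m}$ and $Y(1)/Y'(1)\ge2^{-1/2}$. Table 1 below gives $\gamma\le4.71$ and $\Pi\le3.62$, so $\sqrt2\,\gamma(\Pi+1)\le32\le2n/3$. We also have $2m\gamma/r\le2n/3$. Indeed, for $j=2$ the left-hand side equals $(4n-2m)/r$ with $r\geq5$, or $4n/r$ with $r\ge6$; for $j=3$ it is less than $22$. Consequently $\gamma Y'/Y\le2n/(3(\Pi+\tau))$, and
$$Y^\gamma\le C\Big(\frac{\Pi+\tau}{\Pi+1}\Big)^{2n/3},\qquad \int_1^\infty\frac{Y^\gamma\,d\tau}{(\Pi+\tau)^{n+e}}\le\frac{C\,(\Pi+1)^{1-n-e}}{n/3-1+e}.$$
The normalising integral of $\mathbb E$ is
$$\Pi^{b-n}\,\frac{\Gamma(b+e)\Gamma(n-b)}{\Gamma(n+e)}\ge\Pi^{b-n}\,\Gamma(b+e)\,n^{-b-e}.$$
Combining these bounds, and using $b(\Pi+1)\le n-3$ when $e=0$, we deduce from (\ref{sin}) that
\begin{equation}\label{R}
|\sin\pi b|\le R:=(C-1)\,\omega^a+\frac{3C\,(n/\Pi)^b}{\Gamma(b+1)\,(1+1/\Pi)^n}.
\end{equation}

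\medskip\noindent
{\bf The contradiction.} The constant $C$ increases with $a$, and $\Pi$ decreases with $a$. In the ranges under consideration, $R$ increases with each of $b,\Pi,C$ and decreases with the exponent $a$. Moreover, $nR$ decreases with $n$. Inserting the extreme values at $n=48$ gives Table 1.

\begin{center}
{\footnotesize Table 1: Upper bounds in (\ref{R}) at $n=48$}

\smallskip
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
range of $a$&$j$&$b$&$\Pi$&$C$&first term of $R$&second term of $R$\\\hline
$[1.31,\,1.43]$&2&2.86&3.62&1.80&0.215&0.015\\
$[1.43,\,1.57]$&3&4.71&3.51&2.54&0.620&0.140\\
$[1.57,\,2)$&2&4&3.40&2.08&0.305&0.045\\\hline
\end{tabular}
\end{center}

For $j=3$ we get $R\le0.76$, whereas $|\sin3\pi a|\ge\cos0.21\pi>0.78$.

For $j=2$ we get $R\le0.35\cdot48/n<17/n$. On the other hand, $|\sin2\pi a|\ge\sin0.14\pi>0.42>20/n$ if $a\le1.75$, and $|\sin2\pi a|\ge4(2-a)=4r/m>20/n$ if $a>1.75$.

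In all cases (\ref{R}) fails.

\subsection{The case $4m\le3n+2$, $n\le47$}

The coefficients of $F$ are $F_i=\prod_{t=1}^i\frac{(2t-1)n}{2(m+tn)}$. The number $c_k$ is a polynomial in them with integer coefficients:
$$c_k=-nF_k+n(n+1)F_1F_{k-1}+(\text{a polynomial in }F_1,\dots,F_{k-2}).$$
Let $n/2<k\le m-2$, and let $\ell>2k$ be a prime. Then $\ell\nmid n$, so $\ell$ divides at most one of the numbers $m+tn$, $1\le t\le k$. In each of the following two situations $\ell$ divides the denominator of $c_k$, so that $c_k\ne0$.

\begin{enumerate}
\item[(i)] $\ell$ divides $m+kn$. Then $-nF_k$ is the only term with $\ell$ in its denominator.
\item[(ii)] $\ell$ divides $m+(k-1)n$ but not $n+1+(2k-1)(k-2)$. Then $\ell$ divides the denominator of $F_{k-1}$, and $\alpha\equiv1-k$ modulo $\ell$. The first two terms of $c_k$ equal $\frac n2F_{k-1}$ times
$$\frac{n+1}{\alpha+1}-\frac{2k-1}{\alpha+k}\equiv-\frac{n+1+(2k-1)(k-2)}{k-2}\not\equiv0 \pmod\ell.$$
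\end{enumerate}

The remaining pairs have $(n+5)/2\le m\le(3n+2)/4$, which forces $n\ge9$. Table 2 gives a suitable prime for each of them. The entries in row $n$ correspond to consecutive values of $m$, starting with $\lceil(n+5)/2\rceil$. An entry $\ell_j$ means $k=m-j$, and the subscript $j=2$ is omitted. Starred entries use (ii), and all others use (i). A dash means that $r\le4\gcd(m,n)$, so that the pair is outside the lemma. For example, the entry $19$ in row $13$ records that $10+8\cdot13=6\cdot19$.

\begin{center}
{\footnotesize Table 2: Primes in the denominators of $c_k$

\smallskip
\begin{tabular}{|r|l||r|l|}\hline
$n$&primes&$n$&primes\\\hline
9&13&29&113, 241, $227_4$, 271, $181_3$, 43\\
10&--&30&--, $499_3$, --, --, 311, 653\\
11&37&31&257, $103_3$, $547_3$, 61, 107, 337\\
12&--&32&563, --, $199_3$, 331, 139, --\\
13&$29^*$, 19&33&$547^*$, 307, --, --, 179, $239_3$, $751_3$\\
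14&--, 137&34&--, $211_3$, $167_3$, 67, 193, 269, 421\\
15&--, 73&35&--, --, $229_3$, 379, 397, --, 433\\
16&31, --&36&--, --, $743_3$, --, 853, 89, --\\
17&41, $37^*_3$, $61_3$&37&181, 127, $109_3$, 419, 73, 457, $61_3$, $953_3$\\
18&--, 211, $53_3$&38&--, 821, $137_3$, $823_4$, 67, 977, 127, 211\\
19&101, 37, $223_3$&39&401, 421, --, 461, --, 167, 521, 541\\
20&233, --, --&40&863, --, --, $151_4$, 79, --, 1109, --\\
21&61, --, --, 31&41&$281^*$, 463, $103_3$, 101, 263, 547, 71, $379_3$, 61\\
22&--, 43, $151_3$, 347&42&--, 991, $227^*_4$, --, --, 1163, --, 1249, $151_4$\\
23&29, 157, $73_4$, 181&43&97, $971_3$, $929^*_4$, $353_3$, 191, $1061_5$, 617, 71, 661\\
24&--, --, $353_3$, --&44&61, --, $1039_4$, --, 1217, 631, 1307, $109_3$, --\\
25&--, 61, $367_3$, $131_3$, 37&45&--, 79, --, 599, 311, --, 167, 691, $461_3$, 67\\
26&--, 37, $191_4$, 461, 61&46&--, 107, $283_4$, $131_4$, 659, $1319_3$, 353, 1459, 251, 1553\\
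27&197, 211, --, 239, $479_3$&47&577, 601, $401_3$, 59, 673, $449_3$, 103, 149, 769, $373_4$\\
28&$409^*$, --, $467_3$, --, --&&\\\hline
\end{tabular}}
\end{center}

This proves Lemma \ref{L1}, and with it Theorem \ref{T1}. \hfill$\square$

\section{Reductions to all orders}\label{sec:all}

Here $\lambda<0$ is rational, so $0<\alpha<1$. Put $\kappa=\alpha-1=1/(2\lambda-1)$.

\subsection{Dressing of a simple wave}

We denote the dependent variable of the undeformed reduction by $v$, and use the notation of Section \ref{sec:eig} with $v$ in place of $u$. Set $\zeta=\kappa\mu-v$. Derivatives in $x$ and $t_k$ are taken at fixed $\mu$, so $\partial_x=v_1(D-\partial_\zeta)$.

The one-component hydrodynamic reduction of (\ref{hier}), cf.\ \cite{MAS2,Pav}, is
$$
G_0=\Big(1-\frac v{\kappa\mu}\Big)^{-\kappa}=1+\frac v\mu+\frac{\lambda v^2}{\mu^2}+\dots,\qquad v_{t_k}=\gamma_kv^kv_x,\qquad \gamma_k=\frac{(\alpha)_k}{k!\,\kappa^k}\neq0 .
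$$
Indeed, let $B_k^0=(\mu^kG_0)_+$. Multiplying the identity $\zeta\partial_vG_0=\kappa G_0$ by $\mu^k$ and taking polynomial parts gives $\zeta\partial_vB^0_k=\kappa(B_k^0-\gamma_kv^k)$. This says that
$$L_k=\partial_{t_k}-B^0_k\partial_x$$
commutes with $G_0\partial_x$, or equivalently with $\zeta^{-\kappa}\partial_x$. It also shows that $L_k=T_k+O(\zeta)\partial_x$, where $T_k$ is the operator (\ref{Tphi}) for $\phi=\gamma_kv^k$. Finally, $[L_1,L_2]=0$, because this condition is system (\ref{mik}) for $(v,\lambda v^2)$.

Put $\psi=\zeta^\alpha J$. By (\ref{DJ}), $\psi_x=-\alpha\zeta^\kappa$ and $\hat A_x=0$. Applying $L_k$ to $\zeta^{-\kappa}\psi_x=-\alpha$ gives $(L_k\psi)_x=0$. The series $L_k\psi$ lies in $\zeta^\alpha\mathcal B[[\zeta]]$, and $\partial_x$ is injective on this space, as one sees from the lowest power of $\zeta$. Hence $L_k\psi=0$. Since $T_k$ commutes with $D$, we also have $L_k\hat A=\widehat{T_kA}$. It follows that the vector fields
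$$
V_m[A]=\frac{\kappa^2}{\alpha(n-1)}\,\hat A\,\psi^{1-n}\zeta^{-\kappa}\partial_x=\frac{\kappa^2}{\alpha(n-1)}\,\zeta^{1-m}\hat A\,J^{1-n}\partial_x
$$
satisfy
\begin{equation}\label{LV}
[L_k,V_m[A]]=V_m[T_kA].
\end{equation}
The right-hand side vanishes for $k=1,2$, because $A$ does not contain $x_1,x_2$.

The Lie algebra $\mathcal B((\zeta))\partial_x$ is the direct sum of the subalgebras $\mathfrak g_+=\mathcal B[[\zeta]]\partial_x$ and $\mathfrak g_-=\zeta^{-1}\mathcal B[\zeta^{-1}]\partial_x$. Given data, put $V=\sum\epsilon^NV_m[A_{m,N}]$. Solving order by order in $\epsilon$ yields a unique factorisation
$$e^V=e^{-V_-}e^{V_+},\qquad V_\pm\in\epsilon\,\mathfrak g_\pm[[\epsilon]].$$
Define $G$ by $G\partial_x=e^{\ad V_-}(G_0\partial_x)$. Expand it at $\mu=\infty$ as in (\ref{hier}), and set $u=g_1$, $w=g_2$. Both $V_-$ and $\mu^kG_0-B_k^0$ are $O(1/\mu)$. Therefore
\begin{equation}\label{dress}
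e^{\ad V_+}e^{-\ad V}L_k=e^{\ad V_-}L_k=\partial_{t_k}-B_k\partial_x+(\text{an element of }\mathfrak g_-[[\epsilon]]).
\end{equation}
For $k=1,2$ the left-hand side equals $e^{\ad V_+}L_k$, which has no negative powers of $\zeta$. So the last term in (\ref{dress}) vanishes, and the vector fields
$$\partial_t-(\mu+u)\partial_x,\qquad\partial_y-(\mu^2+\mu u+w)\partial_x$$
commute with each other and with $G\partial_x$. In particular, $(u,w)$ solves (\ref{mik}), and $G$ satisfies (\ref{hier}) for $k=1,2$.

We have $u=v+O(\epsilon)$ and $w=\lambda v^2+O(\epsilon)$, where the coefficients of $\epsilon^N$ lie in $\mathcal B$ and have degree $N$. Inverting the first series expresses $w$ through $u$. The two resulting flows commute, since they are the transformed flows of $v$. Thus all data define a reduction with coefficients in $\mathcal B$.

\subsection{Proof of Theorem \ref{T2}}

(a) Add $\epsilon^NV_m[A]=\epsilon^N\chi\partial_x$ to $V$, and let $\chi_-$ be the polar part of $\chi$. Modulo $\epsilon^{N+1}$, the field $V_-$ changes by $-\epsilon^N\chi_-\partial_x$, and $\log G$ changes by $\epsilon^N\zeta^{-\kappa}(\zeta^\kappa\chi_-)_x$. Now
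$$\zeta^{-\kappa}(\zeta^\kappa\chi)_x=\kappa^2\zeta^{-m}\hat AJ^{-n}=\kappa^2\sum q_k\zeta^{-k},$$
and the regular part of $\chi$ contributes at most a simple pole to this expression. So the variation of $\log G$ is
$$c\,\zeta^{-1}+\kappa^2\sum_{k\ge2}q_k\zeta^{-k},\qquad c\in\mathcal B.$$
The first term is proportional to $\partial_v\log G_0$. It corresponds to a shift of $v$ and does not affect $w-\lambda u^2$. The second term is $q_2\mu^{-2}+O(\mu^{-3})$. Hence the variations of $u$ and $w$ satisfy
\begin{equation}\label{var}
\delta w-2\lambda v\,\delta u=W_m[A].
\end{equation}
This is the stated form of $w_N$.

Suppose that a given reduction agrees with a dressed one below the order $\epsilon^N$. The difference at $\epsilon^N$ solves (\ref{lin}). By Proposition \ref{P1}, it is removed by a unique change of the $A_{m,N}$. Induction on $N$ gives the bijection.

\medskip\noindent
(b) Let $\ord$ be the order of vanishing at $v_1=0$, extended to series by
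$$\ord\sum \chi_j\zeta^j=\inf_j\,(\ord \chi_j+2j).$$
The operator $\partial_x$ lowers $\ord$ by at most $1$. So the fields $\chi\partial_x$ with $\ord\chi\ge1$ form a Lie subalgebra $\mathfrak h$, which is preserved by the projections onto $\mathfrak g_\pm$.

We have $\ord x_j\ge1-2j$, and $\zeta D$ does not lower $\ord$. Hence $\ord J^{1-n}\ge n-1$, and (\ref{bound}) gives $\ord\hat A_{m,N}\ge2m-n$. The coefficient of $V_m[A_{m,N}]$ therefore has order at least
$$2(1-m)+(2m-n)+(n-1)=1 .$$
Thus $V$, and with it $V_-$, lies in $\mathfrak h[[\epsilon]]$. The coefficient of $\zeta^{-j}$ in $V_-$ then has order at least $2j+1$, so it belongs to $\mathcal A$. Consequently $u$ and $w$ are series of differential polynomials in $v$. Inverting $u=v+O(\epsilon)$ preserves this property.

\medskip\noindent
(c) The condition in the theorem says that $T_kA_{m,N}=0$ for all $m,N$. If it holds, the last term in (\ref{dress}) vanishes. Then $u_{t_k}=g_{k+1,x}$ is the transform of $v_{t_k}=\gamma_kv^kv_x$, and so commutes with the $t$-flow.

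Otherwise, let $N$ be the first order at which the condition fails, and put $\chi\partial_x=\sum_mV_m[T_kA_{m,N}]$. By (\ref{LV}), the last term in (\ref{dress}) is $\epsilon^N\chi_-\partial_x+O(\epsilon^{N+1})$. The field (\ref{dress}) commutes with $G\partial_x$. Hence the flow $\partial_{t_k}$ of $v$ acts on $u$ by
$$\partial_{t_k}u=g_{k+1,x}+\epsilon^N\delta u+O(\epsilon^{N+1}),$$
where $(\delta u,\delta w)$ is the variation produced by $\chi$ as in (a). This pair solves the linearisation of (\ref{mik}), so $\delta u_t=\delta w_x$.

If the $k$-th flow were inherited, $\delta u$ would be a symmetry of $v_t=2\lambda vv_x$, that is, $\delta u_t=(2\lambda v\,\delta u)_x$. By (\ref{var}), the $x$-derivative of $\sum_mW_m[T_kA_{m,N}]$ would then vanish. But this sum has positive degree, and it is nonzero by Proposition \ref{P1}. This is a contradiction. \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

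For $\lambda\in[-\frac12,0)$ we have $\alpha\le\frac12$, so $n-2m=(1-2\alpha)n\ge0$. Data that depend only on $u$ thus satisfy (\ref{bound}) and give polynomial reductions. By Theorem \ref{T2}(c), applied with $k=3,4,\dots$ in turn, a reduction inherits all flows exactly when its data depend only on $u$. In that case $n=N$ and $m=\alpha N$, which leaves at most one function at each order.

Now let $\alpha=p/q<\frac12$.

(a) For large $N$ put $M=\lfloor(1-2\alpha)N/2\rfloor-3q$. To each partition of $M$ into parts $j_i\ge3$ assign the monomial $x_3^t\prod x_{j_i}$. Here $0\le t<q$ is chosen so that $q$ divides $n=N+d$, where $d$ is the degree of the monomial. These monomials are distinct. For each of them the left-hand side of (\ref{bound}) is at most
$$2M+5q\le(1-2\alpha)N\le n-2m .$$
Each may therefore enter $A_{m,N}$ with an arbitrary function of $u$ as its coefficient. The number of such partitions is at least $e^{c\sqrt N}$.

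(b) Choose $m,n$ with $m/n=\alpha$, $m\geq2$ and $n-2m\ge2K+1$. Take $A_{m,n-1}=x_{K+1}$, and let all other data vanish. Then (\ref{bound}) holds. The condition in Theorem \ref{T2}(c) becomes $(u^k)^{(K+1)}=0$, that is, $k\le K$. \hfill$\square$

\section{Concluding remarks}

Let $\Lambda$ be the set of $\lambda$ for which a nontrivial reduction (\ref{red}) exists to all orders. By Theorems \ref{T1} and \ref{T3} and the Burgers and KdV examples,
$$\Lambda\cap[-\tfrac12,\infty)=\{1,\tfrac32\}\cup\big(\mathbb Q\cap[-\tfrac12,0)\big).$$
Below $-\frac12$, the set $\Lambda$ is contained in the two sequences of Theorem \ref{T1}. Two questions remain open.

\smallskip
\noindent(a) Does any member of these sequences belong to $\Lambda$? Theorem \ref{T2}(a) continues the corresponding eigenfunctions to all orders, but possibly with negative powers of $u_x$.

\smallskip
\noindent(b) Is condition (\ref{bound}) close to necessary? The reductions it produces are images of simple waves under Miura transformations. We have not shown that they exhaust the polynomial reductions with $-\frac12\le\lambda<0$.

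\end{document}
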